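\documentclass[a4paper]{article}
\usepackage{microtype,geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usetikzlibrary{arrows,automata,positioning}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Hist}{\mathtt{Hist}}
\newcommand{\Won}{\mathtt{Won}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\init}{s_{\mathsf{init}}}
\newcommand{\Trg}{\mathsf{Trg}}
\newcommand{\Sink}{\mathsf{Sink}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wdom}{\preccurlyeq}

\title{Admissibility in Concurrent Games:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Basset, Geeraerts, Raskin and Sankur state that, in a concurrent game
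  with the sure or the almost sure semantics, a randomised strategy is
  \emph{admissible} iff it is \emph{locally admissible} and
  \emph{strongly cooperative optimal}, and that every strategy is weakly
  dominated by an admissible one. We give a short, self-contained proof
  of the characterisation and of the existence of admissible strategies,
  for both semantics at once. We also prove the domination statement in
  the sure semantics. In the almost sure semantics that statement is
  false: we refute it with a three-state reachability game, and we
  determine the strategies for which it holds.
\end{abstract}

\section{Introduction}

A concurrent game is played on a graph by several players who choose
their actions at the same time. Since nobody sees the choices of the
others in advance, it can pay to randomise. A player may then ask that
all possible runs meet his objective (the \emph{sure} semantics), or only
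that they do so with probability one (the \emph{almost sure}
semantics)~\cite{AHK07}.

Often he can guarantee neither. He can still compare his strategies by
the sets of opposing strategies against which they win, and pick one whose
set is maximal for inclusion. Such a strategy is called
\emph{admissible}. The main theorem of Basset, Geeraerts, Raskin and
Sankur~\cite[Theorem~1]{BGRS17} makes two claims, in both semantics.
\begin{enumerate}[(i)]
\item A strategy is admissible iff it is locally admissible (LA) and
  strongly cooperative optimal (SCO). For simple safety objectives, being
  LA is enough.
\item Every strategy is weakly dominated by an admissible strategy. In
  particular, admissible strategies exist.
\end{enumerate}

Our running example is the game of Figure~\ref{fig:game}. The players
repeat `matching pennies' until their choices match, which is what
Player~1 wants, but Player~2 may also quit at any round by playing $z'$.
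We will see that an admissible strategy of Player~1 cannot randomise in
$s$, although randomising is the only way to win almost surely against
all opponents who never quit.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[->,>=stealth',shorten >=1pt,auto,
      node distance=2.8cm,initial text={}]
    \node[state,initial below] (s) {$s$};
    \node[state] (t) [right=of s] {$\Trg$};
    \node[state] (k) [left=of s] {$\Sink$};
    \path (s) edge node {$(x,x'),(y,y')$} (t)
          (s) edge node[swap] {$(x,z'),(y,z')$} (k)
          (s) edge[loop above] node {$(x,y'),(y,x')$} (s)
          (t) edge[loop above] (t)
          (k) edge[loop above] (k);
  \end{tikzpicture}
  \caption{Player~1 has actions $x,y$ and wants to reach $\Trg$.
    Player~2 has actions $x',y',z'$.}
  \label{fig:game}
\end{figure}

\subparagraph*{Technical contributions}
First, we give a simpler proof of~(i), of the existence of admissible
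strategies, and of~(ii) in the sure semantics (Theorem~\ref{thm:main}).
The proof in~\cite{BGRS17} treats Dirac and randomised moves separately,
shows that equivalent moves induce matching distributions, and lifts this
to an equivalence between strategies. We use instead a single inclusion of
successor sets, which orders all moves (Lemma~\ref{lem:local}). It shows
that domination passes from a history to its children
(Lemma~\ref{lem:descent}), and this yields both directions of~(i) by
induction. One comparison between two profiles (Lemma~\ref{lem:compare})
takes care of infinite runs, in the characterisation and in the existence
proof alike. No transition probability needs to be computed.

Second, we show that the remaining claim cannot be proved:
\textbf{(ii) is false in the almost sure semantics}
(Proposition~\ref{prop:counter}). We prove it for safety objectives, and
for strategies that do not randomise at histories of value~$0$.
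Proposition~\ref{prop:sharp} shows that the strategies weakly dominated by
the latter are the only ones for which it holds, and that it holds for all
strategies against any countable set of opponents.

\subparagraph*{Related works}
The statements, the notion of LA strategy and the only previous proof we
know of are in~\cite{BGRS17}; we use the numbering of the arXiv version.
Condition~\eqref{eq:star} below extends their Lemma~3 from Dirac moves to
all moves. Three-valued histories and the turn-based characterisation go
back to Berwanger~\cite{Ber07} and Faella~\cite{Fae09}. The device of
helping one strategy on one branch while defeating the other on another
branch also comes from that setting. The idea of following a plan until it
becomes hopeless is used in~\cite{BPRS16,BGRS17}. We rely on none of the
results of these papers.

Strategies that lie below no admissible strategy were known in turn-based
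games with quantitative payoffs~\cite{BJPRV18}; we know of no earlier
counterexample to~(ii). Games of imperfect information are studied
in~\cite{BPRS17}. Aminof et al.~\cite{ADRZ23} give three-valued
characterisations for a different order, which compares winning
probabilities in unknown stochastic environments.

\section{Preliminaries}

\subparagraph*{Concurrent games played on graphs}
A game has finitely many players and states, an initial state $\init$, a
finite non-empty set of actions for each player in each state, and a
function $\delta$ that maps a state and one action per player to the next
state. We fix a player $p$. The letters $a,b$ stand for actions of $p$,
and $c$ for a tuple of actions of the other players, always available in
the current state. A \emph{history} is a finite path of states from
$\init$, and a \emph{run} is an infinite one. The last state of $h$ is
$\last(h)$, and the \emph{children} of $h$ are the histories that extend
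it by one state. A history counts as a prefix and an extension of itself.

\subparagraph*{Randomised moves and strategies}
A \emph{move} of $p$ at $h$ is a distribution $\alpha$ on his actions in
$\last(h)$. We identify actions with Dirac moves. The children that
$\alpha$ can produce are
\[
  h[\alpha,c]=\{h\,\delta(\last(h),a,c)\mid a\in\Supp(\alpha)\},
  \qquad h[\alpha]=\textstyle\bigcup_c h[\alpha,c].
\]
A \emph{strategy} assigns a move to each history. We write $\sigma,\pi$
for strategies of $p$, and $\Gamma_{-p}$ for the set of tuples $\tau$ of
strategies of the other players. The set $\Hist(\sigma)$ is the least one
that contains $\init$ and includes $h[\sigma(h)]$ whenever it
contains~$h$.

\subparagraph*{Probability measure and outcome of a profile}
Let $\Prob^h_{\sigma,\tau}$ be the law of the run when play starts with
the history $h$ and continues according to the \emph{profile}
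$(\sigma,\tau)$. If $h$ has positive probability from $\init$, this is the
same as conditioning on $h$. We write $\Prob^h_{\sigma,\tau}(g)$ for the
probability of the cylinder of runs that extend $g$. The profile
\emph{reaches} $g$ from $h$ if $g$ extends $h$ and this probability is
positive. Its \emph{outcome} from $h$ consists of the runs extending $h$
whose prefixes from $h$ onwards are all reached. The outcome has
probability one.

\subparagraph*{Winning conditions}
The objective of $p$ is a Borel set $\Phi$ of runs. It is a \emph{safety}
objective if it consists of the runs that avoid a given set of bad states.
A profile wins from $h$ in the \emph{sure} semantics if its outcome from
$h$ is included in $\Phi$, and in the \emph{almost sure} semantics if
$\Prob^h_{\sigma,\tau}(\Phi)=1$. We fix either semantics and let
\[
  W_h(\sigma)=\{\tau\in\Gamma_{-p}\mid(\sigma,\tau)\text{ wins from }h\}.
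\]
We say that $\sigma$ is \emph{winning from $h$} if
$W_h(\sigma)=\Gamma_{-p}$. Whether $\tau\in W_h(\sigma)$ depends only on
the moves at extensions of $h$. We may therefore prescribe a strategy
independently at a history and from each of its children.

\begin{lemma}\label{lem:step}
  $\tau\in W_h(\sigma)$ iff $\tau\in W_g(\sigma)$ for every child $g$
  that $(\sigma,\tau)$ reaches from $h$.
\end{lemma}
\begin{proof}
  The outcome from $h$ is the union of the outcomes from these children,
  and $\Prob^h_{\sigma,\tau}$ is a convex combination, with positive
  weights, of their measures $\Prob^g_{\sigma,\tau}$.
\end{proof}

Hence a winning profile wins from every history it reaches, and a strategy
that is winning from $h$ is winning from every history in $h[\sigma(h)]$.

\begin{example}\label{ex:uniform}
  In Figure~\ref{fig:game}, let $u$ play $0.5x+0.5y$ at every history
  $s^n$. It wins almost surely against every $\tau$ that never plays
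  $z'$, since each round in $s$ is a match with probability $1/2$. A
  strategy that is Dirac at every $s^n$ loses against one of these
  $\tau$, namely the one that always mismatches it.
\end{example}

\section{Admissibility}

We recall the notions of~\cite{BGRS17}, prove three lemmas on moves, and
derive the theorem from them.

\subparagraph*{Admissible strategies}
We say that $\sigma'$ \emph{weakly dominates} $\sigma$ from $h$, written
$\sigma\wdom_h\sigma'$, if $W_h(\sigma)\subseteq W_h(\sigma')$. We write
$\sigma\prec_h\sigma'$ if the inclusion is strict, and call $\sigma$
\emph{admissible from $h$} if there is no such $\sigma'$. We omit $h$ when
$h=\init$. If $\sigma$ and $\sigma'$ differ only at extensions of $h$,
then $\sigma\wdom_h\sigma'$ implies $\sigma\wdom\sigma'$, by
Lemma~\ref{lem:step} applied to the proper prefixes of $h$.

\subparagraph*{Values of histories}
Let $\chi_\sigma(h)$ be $1$ if $W_h(\sigma)=\Gamma_{-p}$, $-1$ if
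$W_h(\sigma)=\emptyset$, and $0$ otherwise. The \emph{value} of $h$ is
$\chi(h)=\max_\sigma\chi_\sigma(h)$. We call $h$ \emph{won}, \emph{open}
or \emph{lost} when its value is $1$, $0$ or $-1$ respectively, and write
$\Won$ for the set of won histories. Any run can be produced by a Dirac
profile, so $h$ is lost iff no run of $\Phi$ extends it. In particular,
extensions of lost histories are lost.

\subparagraph*{Strongly cooperative optimal strategies}
A strategy $\sigma$ is \emph{SCO at $h$} if $\chi_\sigma(h)=\chi(h)$. It
is \emph{SCO} if this holds at all $h\in\Hist(\sigma)$.

\begin{lemma}\label{lem:sco}
  Let $\sigma'$ be SCO at $h$. If $h$ is not open, then
  $\sigma\wdom_h\sigma'$ for all $\sigma$. If $\sigma$ is not SCO at $h$,
  then $\sigma\prec_h\sigma'$. Thus every strategy is weakly dominated
  from $h$ by one that is SCO at $h$.
\end{lemma}
\begin{proof}
  In both cases $W_h(\sigma)=\emptyset$ or $W_h(\sigma')=\Gamma_{-p}$,
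  and in the second case the two sets differ.
\end{proof}

\subparagraph*{Locally admissible moves and strategies}
For moves at $h$, let $\alpha\leqslant_h\beta$ if for every $\sigma$ with
$\sigma(h)=\alpha$ there is $\sigma'$ with $\sigma'(h)=\beta$ and
$\sigma\wdom_h\sigma'$. This is a preorder. Two moves are
\emph{equivalent} if each is below the other. A move is \emph{LA at $h$}
if it is equivalent to every move above it, and $\sigma$ is \emph{LA} if
$\sigma(h)$ is LA at all $h\in\Hist(\sigma)$. By Lemma~\ref{lem:sco}, if
$h$ is not open and $\sigma$ is SCO at $h$, then $\sigma(h)$ is above
every move, hence LA.

We have made two conventions explicit here: only histories of
$\Hist(\sigma)$ count, and the two strategies are compared from $h$. The
proofs of~\cite{BGRS17} use both, and their theorem needs both; see
Remark~\ref{rem:reading}.

The next lemma shows that $\alpha\leqslant_h\beta$ amounts to the
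following condition:
\begin{equation}\label{eq:star}
  \text{for all $c$:}\qquad h[\alpha,c]\text{ contains a lost history,}
  \quad\text{or}\quad h[\beta,c]\subseteq h[\alpha,c]\cup\Won.\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:local}
  Let $\sigma(h)=\alpha$ and $\sigma'(h)=\beta$.
  \begin{enumerate}[(a)]
  \item If $\sigma\wdom_h\sigma'$ and $\sigma$ is SCO at every history in
    $h[\alpha]$, then \eqref{eq:star} holds.
  \item If \eqref{eq:star} holds and, for every child $g$ of $h$,
    $\sigma'$ is SCO at $g$ and $\sigma\wdom_g\sigma'$, then
    $\sigma\wdom_h\sigma'$.
  \item $\alpha\leqslant_h\beta$ iff \eqref{eq:star} holds.
  \item Every move is below each action in its support, and below some LA
    action.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Suppose that \eqref{eq:star} fails for $c$. Then no history in
  $h[\alpha,c]$ is lost, and some $g\in h[\beta,c]\setminus h[\alpha,c]$
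  is not won. Let $\tau$ play $c$ at $h$, follow an element of
  $W_{g'}(\sigma)$ from each $g'\in h[\alpha,c]$, and follow an element
  of $\Gamma_{-p}\setminus W_g(\sigma')$ from $g$. By
  Lemma~\ref{lem:step}, $\tau\in W_h(\sigma)\setminus W_h(\sigma')$, a
  contradiction.

  (b) Let $\tau\in W_h(\sigma)$, $c\in\Supp(\tau(h))$ and
  $g\in h[\beta,c]$. The profile $(\sigma,\tau)$ wins from every history
  in $h[\alpha,c]$, so none of them is lost. By \eqref{eq:star}, $g$ is
  one of them or is won. Either way $\tau\in W_g(\sigma')$, and
  Lemma~\ref{lem:step} concludes.

  (c) If $\alpha\leqslant_h\beta$, apply (a) to a strategy that plays
  $\alpha$ at $h$ and is SCO at every child. Conversely, given any
  $\sigma$ that plays $\alpha$ at $h$, Lemma~\ref{lem:sco} provides, child
  by child, a strategy $\sigma'$ as in~(b).

  (d) The first claim follows from \eqref{eq:star}. For the second, let
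  $b$ be maximal among the finitely many actions above the given move. If
  $b\leqslant_h\gamma$ and $a\in\Supp(\gamma)$, then
  $b\leqslant_h\gamma\leqslant_h a$. Maximality gives $a\leqslant_h b$, so
  $b$ is equivalent to $\gamma$.
\end{proof}

\begin{example}\label{ex:la}
  In Figure~\ref{fig:game}, the histories $s^n$ are open, those ending in
  $\Trg$ are won, and those ending in $\Sink$ are lost. By
  \eqref{eq:star}, $x$ and $y$ are incomparable at $s^n$, and every
  non-Dirac move is strictly below both. So the LA moves at $s^n$ are $x$
  and $y$.
\end{example}

Domination from $h$ need not imply domination from the children of $h$. It
does when the dominated strategy plays well at $h$.

\begin{lemma}\label{lem:descent}
  Let $\sigma\wdom_h\sigma'$, where $\sigma(h)$ is LA and $\sigma$ is SCO
  at every history in $h[\sigma(h)]$. Then $\sigma(h)$, $\sigma'(h)$ and
  all actions in $\Supp(\sigma'(h))$ are equivalent, and
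  $\sigma\wdom_g\sigma'$ for all $g\in h[\sigma'(h)]$.
\end{lemma}
\begin{proof}
  Let $a\in\Supp(\sigma'(h))$. Lemma~\ref{lem:local} gives
  $\sigma(h)\leqslant_h\sigma'(h)\leqslant_h a$. Since $\sigma(h)$ is LA,
  $a\leqslant_h\sigma(h)$, which proves the first claim.

  Now let $h[a,c]=\{g\}$ and $\tau\in W_g(\sigma)$. We may assume that
  $\tau$ plays $c$ at $h$. As $g$ is not lost, \eqref{eq:star} for
  $a\leqslant_h\sigma(h)$ gives $h[\sigma(h),c]\subseteq\{g\}\cup\Won$.
  So $(\sigma,\tau)$ wins from every history in $h[\sigma(h),c]$, and
  $\tau\in W_h(\sigma)\subseteq W_h(\sigma')$. Since $(\sigma',\tau)$
  reaches $g$ from $h$, we get $\tau\in W_g(\sigma')$.
\end{proof}

The last lemma allows us to improve infinitely many moves at once. It asks
that the new move be above \emph{each action} of the old one.

\begin{lemma}\label{lem:compare}
  Let $\tau\in W_h(\sigma)$, and let $\sigma'$ be such that:
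  \begin{enumerate}[(1)]
  \item $\sigma'$ is winning from every won history that $(\sigma',\tau)$
    reaches from $h$;
  \item if both $(\sigma,\tau)$ and $(\sigma',\tau)$ reach $g$ from $h$,
    and all histories from $h$ to $g$ inclusive are open, then
    $a\leqslant_g\sigma'(g)$ for all $a\in\Supp(\sigma(g))$.
  \end{enumerate}
  Then $\tau\in W_h(\sigma')$.
\end{lemma}
\begin{proof}
  Write $\Prob=\Prob^h_{\sigma,\tau}$ and $\Prob'=\Prob^h_{\sigma',\tau}$.
  Let $T$ be the set of histories $g$ that $(\sigma',\tau)$ reaches from
  $h$ with no won history from $h$ to $g$ inclusive. We show by induction
  that
  \[
    \Prob'(g)\leq\Prob(g)\qquad\text{for all }g\in T.
  \]
  This is clear for $g=h$. Assume it for $g\in T$, and let $g'\in T$ be a
  child of $g$. The winning profile $(\sigma,\tau)$ reaches $g$, and it
  reaches no lost history, so (2) applies at $g$. Take
  $c\in\Supp(\tau(g))$ with $g'\in g[\sigma'(g),c]$, and any
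  $a\in\Supp(\sigma(g))$. The history in $g[a,c]$ is not lost and $g'$ is
  not won, so \eqref{eq:star} forces $g[a,c]=\{g'\}$. Thus, whenever $c$
  allows $\sigma'$ to move to $g'$, it makes $\sigma$ do so with
  certainty. Hence $\Prob'(g')\leq\Prob(g')$.

  Let $N$ be the set of runs outside $\Phi$ that extend $h$ and whose
  prefixes from $h$ onwards all lie in $T$. In the sure semantics $N$ is
  empty, being included in the outcome of $(\sigma,\tau)$. In the almost
  sure semantics $\Prob(N)=0$. So $N$ is covered by cylinders of
  histories in $T$ of arbitrarily small total $\Prob$-measure, and
  $\Prob'(N)=0$. Every other losing run in the outcome of
  $(\sigma',\tau)$ passes through one of countably many won histories. By
  (1), these runs form an empty set in the sure semantics, and a null set
  in the almost sure semantics.
\end{proof}

\subparagraph*{Characterisation and existence of admissible strategies}
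We can now prove the theorem. It differs from Theorem~1 of~\cite{BGRS17}
by the proviso in~(ii).

\begin{theorem}\label{thm:main}
  Let $\sigma$ be a strategy in a concurrent game, with either semantics.
  \begin{enumerate}[(i)]
  \item $\sigma$ is admissible iff it is LA and SCO. For a safety
    objective, $\sigma$ is admissible as soon as it is LA.
  \item Some admissible strategy weakly dominates $\sigma$, provided that
    the semantics is the sure one, or $\Phi$ is a safety objective, or
    $\sigma$ is Dirac at all open histories.
  \end{enumerate}
  In particular, admissible strategies exist in both semantics.
\end{theorem}
\begin{proof}
  \textbf{LA and SCO imply admissible.} Let $\sigma$ be LA and SCO, and
  let $\sigma\wdom\sigma'$. By induction on
  $h\in\Hist(\sigma)\cap\Hist(\sigma')$, Lemma~\ref{lem:descent} shows
  that $\sigma\wdom_h\sigma'$ and that every action in
  $\Supp(\sigma'(h))$ is below $\sigma(h)$. Moreover, $\sigma$ is winning
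  from the won histories in $\Hist(\sigma)$. Lemma~\ref{lem:compare},
  with the two strategies exchanged, gives $\sigma'\wdom\sigma$.

  \smallskip\noindent\textbf{Admissible implies LA and SCO.} Let $\sigma$
  be admissible from $h$. By Lemma~\ref{lem:sco}, it is SCO at $h$. We
  show that $\sigma(h)$ is LA and that $\sigma$ is admissible from every
  $g\in h[\sigma(h)]$; induction on $\Hist(\sigma)$ then concludes.

  Fix such a $g$ and any $\pi$ with $\sigma\wdom_g\pi$. Choose an LA
  action $b$ above $\sigma(h)$. By Lemma~\ref{lem:sco}, there is a
  strategy $\sigma'$ that plays $b$ at $h$, is SCO at every child of $h$,
  and weakly dominates $\pi$ from $g$ and $\sigma$ from the other
  children. Then $\sigma\wdom_h\sigma'$ by Lemma~\ref{lem:local}(b), so
  $\sigma'\wdom_h\sigma$ by admissibility. Apply Lemma~\ref{lem:descent}
  to the latter relation. It shows that $\sigma(h)$ is equivalent to $b$,
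  hence LA, and that $\pi\wdom_g\sigma'\wdom_g\sigma$.

  \smallskip\noindent\textbf{For safety, LA implies SCO.} Here a run
  without lost prefixes belongs to $\Phi$. Let $\sigma$ be LA and
  $h\in\Hist(\sigma)$.

  If $h$ is won, let $\alpha$ be the move at $h$ of a strategy winning
  from $h$. It is above $\sigma(h)$, hence equivalent to it. As
  $h[\alpha]\subseteq\Won$, \eqref{eq:star} gives
  $h[\sigma(h)]\subseteq\Won$. So $\sigma$ never leaves $\Won$ and is
  winning from $h$.

  If $h$ is not lost, then for some $c$ the set $h[\sigma(h),c]$ contains
  no lost history. Otherwise, by \eqref{eq:star}, $\sigma(h)$ would be
  below every action, hence equivalent to every action, and all children
  of $h$ would be lost. By always playing such a $c$, the other players
  avoid lost histories forever. So $\chi_\sigma(h)\geq0$.

  \smallskip\noindent\textbf{Proof of (ii).} In the sure semantics,
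  replacing each move of $\sigma$ by an action of its support can only
  shrink outcomes, so it gives a Dirac strategy that weakly dominates
  $\sigma$. For safety objectives the two semantics coincide, because a
  losing run in an outcome has a lost prefix of positive probability. We
  may thus assume that $\sigma$ is Dirac at all open histories.

  Let $U$ be the set of histories whose prefixes are all open. To each
  $h\in U$ we attach a \emph{plan} $\pi_h$, a strategy that is Dirac at
  open histories and has $W_h(\pi_h)\neq\emptyset$. We keep the plan of
  the parent of $h$ (or $\sigma$, if $h=\init$) when it has this
  property. Otherwise we take a Dirac strategy that follows a run of
  $\Phi$ through $h$. At $h\in U$, let $\sigma'$ play an LA action above
  $\pi_h(h)$. At the first history $g$ that is not open, let $\sigma'$
  switch for good to a strategy that is SCO at $g$.

  A history $h\in\Hist(\sigma')\setminus U$ extends such a $g$. So either
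  $h$ is lost or $\sigma'$ is winning from $h$. In both cases $\sigma'$ is
  SCO at $h$ and $\sigma'(h)$ is LA. Now let $h\in\Hist(\sigma')\cap U$
  and $\tau\in W_h(\pi_h)$. The profile $(\pi_h,\tau)$ wins from every
  history it reaches from $h$. So at each such history $g\in U$ the plan
  is still $\pi_h$, and $\pi_h(g)$ is an action below $\sigma'(g)$. By
  Lemma~\ref{lem:compare}, $\tau\in W_h(\sigma')$. Thus
  $\pi_h\wdom_h\sigma'$, and $\sigma'$ is SCO at $h$.

  By (i), $\sigma'$ is admissible. If $\pi_{\init}=\sigma$, we have just
  shown that $\sigma\wdom\sigma'$. Otherwise $\init$ is not open or
  $W_{\init}(\sigma)=\emptyset$, and Lemma~\ref{lem:sco} gives the same
  conclusion.
\end{proof}

The proviso in (ii) cannot be removed. The following argument uses neither
Theorem~\ref{thm:main} nor the notion of LA move.

\begin{proposition}\label{prop:counter}
  In the game of Figure~\ref{fig:game} with the almost sure semantics, no
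  admissible strategy weakly dominates the uniform strategy $u$.
\end{proposition}
\begin{proof}
  Let $u\wdom\sigma$. By Example~\ref{ex:uniform}, $\sigma(s^n)$ is not
  Dirac for some $n$; take the least one. Let $\sigma'$ play $x$ at $s^n$
  and agree with $\sigma$ elsewhere. Against any $\tau$, the children of
  $s^n$ that $\sigma'$ reaches are also reached by $\sigma$, so
  $\sigma\wdom\sigma'$ by Lemma~\ref{lem:step}. Now let $\tau$ mismatch
  $\sigma$ in the first $n-1$ rounds, then play $x'$, then $z'$. Against
  $\tau$, the strategy $\sigma'$ surely reaches $\Trg$, whereas $\sigma$
  ends in $\Sink$ with probability $\sigma(s^n)(y)>0$. So
  $\sigma\prec\sigma'$.
\end{proof}

The proof of (ii) in~\cite{BGRS17} makes infinitely many improvements and
takes for granted that their limit dominates the original strategy. Here,
replacing the first $n$ moves of $u$ by $x$ gives better and better
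strategies. Yet their limit loses against the opponent who always plays
$y'$, while $u$ wins. The next proposition describes what remains true.

\begin{proposition}\label{prop:sharp}
  Let $\sigma$ be any strategy, in the almost sure semantics.
  \begin{enumerate}[(i)]
  \item $\sigma$ is weakly dominated by an admissible strategy iff it is
    weakly dominated by a strategy that is Dirac at all open histories.
  \item For every countable $X\subseteq W_{\init}(\sigma)$, there is an
    admissible $\sigma'$ with $X\subseteq W_{\init}(\sigma')$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) One direction follows from Theorem~\ref{thm:main}(ii). For the
  other, let $\sigma\wdom\pi$ with $\pi$ admissible, hence LA and SCO.
  Define $\pi'$ by replacing the move of $\pi$ at each open history by an
  action of its support. Then $\Hist(\pi')\subseteq\Hist(\pi)$. From a won
  history in $\Hist(\pi)$, the strategy $\pi$ is winning and stays in
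  $\Won$, so $\pi'$ is winning too. All actions in the support of an LA
  move are equivalent to that move, by Lemma~\ref{lem:local}(d). So
  Lemma~\ref{lem:compare} gives $\pi\wdom\pi'$.

  (ii) As in Kuhn's construction~\cite{Kuhn53}, draw a Dirac strategy $d$
  by sampling $d(h)$ from $\sigma(h)$, independently for all $h$. For each
  $\tau$, the measure $\Prob^{\init}_{\sigma,\tau}$ is the expectation of
  $\Prob^{\init}_{d,\tau}$: this holds on cylinders by independence, hence
  on Borel sets. So for each $\tau\in X$, almost every $d$ wins against
  $\tau$. As $X$ is countable, some $d$ wins against all of them. Apply
  Theorem~\ref{thm:main}(ii) to $d$.
\end{proof}

We end the section by comparing our definition of LA strategies with the
wording of~\cite{BGRS17}. The proofs above do not depend on this remark.

\begin{remark}\label{rem:reading}\normalfont
  Moves outside $\Hist(\sigma)$ have no effect on admissibility, so a
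  characterisation cannot constrain them. Next, the order on moves is
  worded in~\cite{BGRS17} as follows: $\alpha\leqslant^0_h\beta$ if for
  every $\sigma$ with $h\in\Hist(\sigma)$ and $\sigma(h)=\alpha$ there is
  $\sigma'$ with $\sigma'(h)=\beta$ and $\sigma\wdom\sigma'$. This
  relation contains $\leqslant_h$. Taken to the letter, it lets $\sigma'$
  avoid $h$, and the safety clause then fails. Indeed, let $p$ alone
  choose first between a safe sink and a state $t$, and in $t$ between
  the safe sink and a bad one. All moves in $t$ become equivalent, so
  going through $t$ to the bad sink is LA.

  The equivalence in Theorem~\ref{thm:main}(i), however, also holds for
  $\leqslant^0_h$. Let $\sigma$ be SCO, let $h\in\Hist(\sigma)$, and
  assume that $\sigma$ plays LA moves at all proper prefixes of $h$. By
  induction, it suffices to show that $\sigma(h)$ is maximal for both
  relations or for neither. If $h$ is not open, $\sigma(h)$ is a greatest
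  move for both. If $h$ is open, so are its prefixes, and we show that
  $\alpha\leqslant^0_h\beta$ implies \eqref{eq:star}.

  We may assume that some $h[\alpha,c]$ contains no lost history. Let
  $\pi$ play $\alpha$ at $h$, be SCO at the children of $h$, and agree
  with $\sigma$ outside the extensions of $h$. Then $\chi_\pi(h)=0$. By
  \eqref{eq:star}, if an action leads to an open history against some
  $c$, then every equivalent action leads to the same history. So the
  other players can lead $\pi$ to $h$ with certainty, and $\pi$ is SCO at
  all prefixes of $h$. Take $\pi'$ with $\pi'(h)=\beta$ and
  $\pi\wdom\pi'$. At each proper prefix of $h$ in turn,
  Lemma~\ref{lem:descent} shows that $\pi'$ plays actions equivalent to
  those of $\pi$. So $\pi'$ can also move to the next prefix, and weakly
  dominates $\pi$ from there. Hence $\pi\wdom_h\pi'$, and
  Lemma~\ref{lem:local}(a) gives \eqref{eq:star}.
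\end{remark}

\section{Assume admissible synthesis}

The characterisation is applied in~\cite[Section~4]{BGRS17} to synthesise
strategies that win against all admissible opponents. We do not reprove
that algorithm, but we note that Proposition~\ref{prop:counter} does not
affect its use of domination. The strategy extracted there plays Dirac
moves until it reaches a won history, and then switches to a winning
strategy. It is therefore Dirac at every open history in its own set of
histories, and its other moves are irrelevant. So
Theorem~\ref{thm:main}(ii) still provides an admissible strategy that
weakly dominates it.

\end{document}
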